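# Counting Models Through Hidden Backdoors to Bounded Treewidth: Depth and Single-Exponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaspers and Szeider proved that #SAT is fixed-parameter tractable in the size $k$ of a smallest strong backdoor to nested formulas, and later to formulas of incidence treewidth at most $t$. Their time bounds are at least doubly exponential in $k$. We strengthen these results in two directions.

First, the backdoor need only be shallow. We solve #SAT in time $2^{\mathrm{poly}(d,t)}n^{O(1)}$ on formulas of backdoor *depth* $d$ to treewidth $t$, and we give an FPT-approximation for this depth.

Second, for every fixed $t$, we solve #SAT in randomized time $2^{O(k)}\mathrm{poly}(n)$ on formulas with a backdoor of size $k$.

Neither algorithm is given the backdoor, and clauses may have any length.

## 1. Introduction

A set $B$ of variables is a *strong backdoor to treewidth $t$* of a CNF formula $F$ if every assignment to $B$ leaves a formula whose incidence graph has treewidth at most $t$. Given $B$, the number $\#F$ of models can be computed by solving $2^{|B|}$ easy instances. The difficulty is to exploit a backdoor that is not given.

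Mählmann, Siebertz and Vigny [5] introduced a more general measure, in which different branches and different components may use different variables. The *backdoor depth* of $F$ to treewidth $t$ is

$$
\mathrm{bd}_t(F)=\begin{cases}
0&\text{if }\mathrm{tw}(F)\le t,\\
\max\{\mathrm{bd}_t(H):H\text{ a component of }F\}&\text{otherwise, if $F$ is disconnected,}\\
1+\min_x\max_{a\in\{0,1\}}\mathrm{bd}_t(F[x=a])&\text{otherwise.}
\end{cases}
$$

This measure models branching with component decomposition. A choice of variables witnessing $\mathrm{bd}_t(F)\le d$ is a *backdoor of depth $d$*. Depth is at most backdoor size, and it can be constant while size is unbounded.

### Previous results

- **Size, arbitrary clauses.** Gaspers and Szeider proved that #SAT is fixed-parameter tractable (FPT) in the size $k$ of a strong backdoor to nested formulas [1] and to treewidth $t$ [2]. Their algorithms run dynamic programming on decompositions of width at least exponential in $k$, so the time bounds are at least doubly exponential.
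- **Size, bounded clause length.** Fomin, Lokshtanov, Misra, Ramanujan and Saurabh [3] decide satisfiability in time $2^{O(k)}n$ when both $t$ and the clause length are fixed. Later work treats *weak* backdoors under weaker restrictions on the input [7, 8].
- **Exact detection.** Bilyk, Munduzbaev, Sharma and Siam [4] proved that finding a strong backdoor of size $k$ is W[1]-hard for every $t\ge2$. For $t=1$ they give a $2^{2^{O(k)}}n$ algorithm and a conditional doubly exponential lower bound.
- **Depth.** SAT is FPT in the backdoor depth to edgeless incidence graphs [5]. Dreier, Ordyniak and Szeider [6] extended this to Horn, dual Horn and 2-CNF formulas, finding backdoors of depth $2^{2^{O(d)}}$. To our knowledge, no FPT algorithm was known for depth to treewidth $t$, even for $t=1$.

### New results

Throughout, $n$ is the size of $F$, and $d,k,t\ge1$.

**Theorem 1.** *A deterministic algorithm, given $F,d,t$, runs in time $2^{(d+t)^{O(1)}}n^{O(1)}$ and either computes $\#F$ or correctly reports that $\mathrm{bd}_t(F)>d$. The hidden constants are absolute.*

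**Theorem 2.** *An FPT algorithm with parameter $d+t$ either finds a backdoor of depth $2^{(d+t)^{O(1)}}$ to treewidth $t$ or correctly reports that $\mathrm{bd}_t(F)>d$.*

**Theorem 3.** *For every $t$ there are a constant $c_t$ and a randomized algorithm that, given $F$ and $k$, runs in time $c_t^{\,k}n^{O(t)}$ and outputs either $\#F$ or "fail". If $F$ has a strong backdoor of size at most $k$ to treewidth $t$, it outputs $\#F$ with probability at least $1/2$.*

Nested formulas have incidence treewidth at most 3 (see [1]). Theorem 3 therefore solves the counting problem of [1] in time $2^{O(k)}n^{O(1)}$. This is polynomial in the cost of enumerating the assignments to a given backdoor.

To see that Theorem 1 covers new formulas, start from an example in [2]. Take a $g\times g$ grid of variables with a binary clause on each edge. Add a switch variable, positively to the horizontal clauses and negatively to the vertical ones. Now take $g$ disjoint copies, add one common variable to all clauses, and pad each clause with $g$ private positive and $g$ private negative literals. The result is connected and has $\mathrm{bd}_1\le2$. Its backdoor size to any fixed treewidth grows with $g$, and so does its backdoor depth to Horn, dual Horn and 2-CNF.

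### Methods

Theorem 1 has two main ingredients. The first is a binary search for the first variable of an optimal backdoor. It reduces the problem to finding shallow decision trees that act as balanced separators. The second is a rounding lemma for a linear program, which finds such trees.

The linear program is a spreading metric in the sense of [13]. Lemma 4(b) below is related to the obstruction trees of [5, 6], and the family of restrictions in Proposition 10 resembles a backdoor DNF [14].

Theorem 3 combines inclusion–exclusion with the round-or-cut method [16] to handle long clauses. The remaining graph is sparse. There we follow the idea of [3] of sampling near the backdoor, using a theorem of Włodarczyk [9].

## 2. Preliminaries

A formula has a set of variables and a list of non-tautological clauses. A variable need not occur in any clause. We identify a formula with its incidence graph, and $N[\cdot]$ denotes closed neighbourhoods. A *subformula* is a set of clauses together with all their variables.

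As in [2, 5], clauses keep their identity under assignments, so $F[\tau]$ is an induced subgraph of $F$. Some papers [4, 6] merge clauses that become equal. After $d$ assignments at most $2^d$ distinct clauses have merged into one, so undoing the merging raises treewidth from $t$ to at most $2^d(t+1)$. Thus #SAT is FPT in $d+t$ under either convention. Our quantitative bounds refer to the convention of [2, 5].

We use the following standard facts.

- Treewidth at most $t$ can be tested in time $2^{O(t^3)}n$ [11].
- In time $2^{O(w)}n$ one can find a tree decomposition of width $2w+1$ or conclude that the treewidth exceeds $w$ [12].
- Given a tree decomposition of width $w$, one can compute $\#F$ in time $2^{O(w)}n^{O(1)}$ [10].
- A graph of treewidth $t$ is $t$-degenerate, so it has an orientation with all out-degrees at most $t$.

### Probes and decompositions

It is convenient to allow clause deletion as well as branching. To *probe* a variable $x$ is to branch into the two *outcomes* $F[x=0]$ and $F[x=1]$. Probing a clause $c$ has the single outcome $F-c$.

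A *restriction* $\sigma$ is a set of vertices with one outcome chosen for each. We call $F[\sigma]$ a *residual* of $F$. Components and subformulas are residuals.

A *probe tree* is a decision tree of probes. Each of its leaves is a restriction. Probing a clause that has already disappeared has no effect. When we concatenate trees, we skip a repeated probe by following its known outcome.

Fix $t$, and let $\mathcal D_0$ be the class of formulas of treewidth at most $t$. For $d\ge1$, put $F\in\mathcal D_d$ if every component $H$ of $F$ has a vertex, called a *root*, all of whose outcomes on $H$ lie in $\mathcal D_{d-1}$. A recursive choice of roots, which may stop early at components in $\mathcal D_0$, is a *decomposition of depth $d$*.

**Lemma 4.**

*(a) Each $\mathcal D_d$ is closed under residuals, and $\mathcal D_{d}\subseteq\mathcal D_{d+1}$.*

*(b) Let $H\in\mathcal D_d$ be connected with root $r$, where $d\ge1$. Every residual of $H$ that does not contain $r$ lies in $\mathcal D_{d-1}$.*

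*Proof.* The class $\mathcal D_0$ is closed under residuals. Suppose that $\mathcal D_{d-1}$ is. Then $\mathcal D_{d-1}\subseteq\mathcal D_d$, since any vertex can serve as a root. A residual of $H$ without $r$ is a residual of an outcome of $r$, which gives (b).

Now let $H'$ be a connected residual of $H$. If $r\notin H'$, then $H'\in\mathcal D_{d-1}$. Otherwise $r$ is a root of $H'$, by (b). So $\mathcal D_d$ is closed under residuals. ∎

In particular, $\mathrm{bd}_t(F)\le d$ implies $F\in\mathcal D_d$. The proof also shows how to turn a decomposition of $F$ into one of any residual.

A probe tree of depth $p$, together with depth-$D$ decompositions of its leaf formulas, gives a decomposition of depth $p+D$. Each component follows the tree, taking an arbitrary outcome at probes outside it.

**Lemma 5.** *Given a decomposition of depth $D$, one can compute $\#F$ in time $2^{O(D+t)}n^{O(1)}$.*

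*Proof.* We count the models of an arbitrary residual by recursion along the decomposition. Counts multiply over components, and at the leaves we use [10, 12]. Let $H'$ be a residual of a component $H$ with root $r$.

- If $r\notin H'$, then $H'$ is a residual of an outcome of $r$, and we recurse there.
- If $r$ is a variable of $H'$, then $\#H'=\#H'[r=0]+\#H'[r=1]$.
- If $r$ is a clause of $H'$, let $\alpha$ falsify its remaining literals. Then $\#H'=\#(H'-r)-\#\big((H'-r)[\alpha]\big)$, and both formulas are residuals of $H-r$.

The total size of the formulas at most doubles per level. ∎

From here until the end of Section 4, put $K=d+t+1$. *Efficiently* means in time $2^{K^{O(1)}}n^{O(1)}$.

**Lemma 6.** *Let $F\in\mathcal D_d$ have nonnegative vertex weights of total at most $(m+1)\theta$, where $m\ge1$ is an integer. Then some probe tree of depth at most $Km$ leaves, at every leaf, only components of weight at most $\theta$. If $F\in\mathcal D_0$, deleting at most $(t+1)m$ vertices achieves this.*

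*Proof.* Call a set *heavy* if its weight exceeds $\theta$. There are at most $m$ pairwise disjoint heavy sets.

If $F\in\mathcal D_0$, root a tree decomposition of width $t$. Repeatedly take a lowest node whose subtree contains a heavy set of undiscarded vertices, delete its bag, and discard all vertices of its subtree. This happens at most $m$ times. Removing just the chosen bags from $F$ leaves no heavy component.

In general, perform $d$ rounds, each probing a root of every heavy component. After round $i$ the heavy components lie in $\mathcal D_{d-i}$. After round $d$, apply the first case to their union and probe the resulting set. ∎

A probe tree *removes* a clause set $X$ if no clause of $X$ survives at any leaf.

**Lemma 7.** *If some probe tree of depth at most $q$ removes $X$, then one of depth at most $q^2$ that removes $X$ can be constructed in time $2^{q^2}n^{O(1)}$.*

*Proof.* Let $T$ be the promised tree. Every $c\in X$ must itself be probed on a branch that never satisfies $c$. Hence $|X|<2^q$.

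For each nonempty $X'\subseteq X$, some vertex eliminates at least $|X'|/q$ clauses of $X'$ under every one of its outcomes. Otherwise we could walk down $T$, always choosing an outcome that eliminates fewer, and some clause would survive.

Repeatedly probe such a vertex for the set of surviving clauses. After $q^2$ probes, fewer than $2^q(1-1/q)^{q^2}<1$ clauses survive. ∎

## 3. Finding balanced probe trees

Fix $F\in\mathcal D_d$ and a set $R\subseteq V(F)$ with $|R|\ge2$. Put $\varepsilon=1/(400K)$. A residual is *split* if each of its components contains at most $(1-\varepsilon)|R|$ vertices of $R$. A *splitter* is a probe tree all of whose leaf formulas are split.

Lemma 6 shows that shallow splitters exist. In this section we find one efficiently.

### 3.1 A linear program

Let $G$ be a residual of $F$ and let $\lambda:V(G)\to[0,1]$. For a clause $c$, put
$$\ell(c)=\lambda(N_G[c]),$$
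and give every edge at $c$ the length $\ell(c)$. Let $\mathrm{dist}$ be the resulting distance, with vertices of $R\setminus V(G)$ treated as isolated. Call $\lambda$ *spreading* if
$$\lambda(V(G))\le K\qquad\text{and}\qquad\sum_{v\in R}\min\{1,\mathrm{dist}(u,v)\}\ge |R|/2\quad\text{for all }u\in R.$$

These conditions can be written as a polynomial-size linear program. Replace the minima by variables $y_{uv}\in[0,1]$ with $y_{uu}=0$ and $|y_{uc}-y_{ux}|\le\ell(c)$ for every edge $cx$. In particular, the spreading weightings form a convex set.

We need two observations.

**(A)** *Suppose $\sigma$ probes at most $K$ vertices of $G$, and every component of $G[\sigma]$ contains at most $|R|/2$ vertices of $R$. Then the indicator of the probed vertices is spreading.*

Indeed, all lengths are integers, and every edge of length zero survives in $G[\sigma]$. So the vertices at distance less than 1 from $u$ either lie in one component of $G[\sigma]$ or consist of $u$ alone.

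**(B)** *Any two vertices of a connected subformula $H$ are joined in $H$ by a path of length at most $4\lambda(V(H))$.*

Take a path in $H$ with the fewest edges. Each variable occurs in at most two clauses of the path, since otherwise it would give a shortcut. Each clause is incident with at most two edges of the path. The bound follows.

### 3.2 Rounding

Set
$$M=100K^2,\qquad b=100KM,\qquad m=8Mb,$$
$$L_i=\frac{b^{-i}}8,\qquad \delta_i=\frac{L_{i+1}}4,\qquad \eta=\frac{\delta_d}{2Km}.$$
Then $ML_i=m\delta_i/2$, and $1/\eta=K^{O(K)}$ is an integer.

**Lemma 8.** *Given a spreading weighting $\lambda$ of $G$ with all values at most $\eta$, one can efficiently construct a splitter for $G$ of depth $O(K^{14})$.*

The proof looks at a narrow band of a distance function and narrows it $d$ times. Each narrowing avoids the current roots, and so lowers the depth by one. Clauses that become too long for the band are removed by Lemma 7.

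*Proof.* We first record when long clauses can be removed.

**(C)** *Let $0\le i\le d$. Suppose every $c\in X$ has $\ell(c)>\delta_i$, and $\lambda(N[X])\le ML_i$. Then some probe tree of depth at most $Km$ removes $X$.*

To see this, apply Lemma 6 to the subformula $N[X]$ with $\theta=\delta_i/2$. If $c\in X$ survived at a leaf, every vertex of $N[c]$ would be probed or would lie in the component of $c$. This gives $\ell(c)\le Km\eta+\delta_i/2\le\delta_i$, a contradiction.

**Step 1: reduction to separating two sets.** Let $X_0=\{c:\ell(c)>\delta_0\}$. Since $K\le ML_0$, statement (C) applies to $X_0$. From now on, measure distances in $G-X_0$. Distances only increase, and all edge lengths are at most $\delta_0\le1/64$.

If a ball of radius $1/4$ about a vertex of $R$ contains a fraction $f$ of $R$, then $f/4+(1-f)\ge1/2$. Hence $f\le2/3$.

If no component of $G-X_0$ contains more than $2|R|/3$ vertices of $R$, we remove $X_0$ by Lemma 7 and are done. Otherwise let $G^*$ be such a component. Choose a maximal set $U\subseteq R\cap V(G^*)$ with pairwise distances greater than $1/8$.

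For $u\in U$, let $H_u$ be the subformula formed by the clauses within distance $1/32$ of $u$. Some vertex of $G^*$ is farther than $1/4$ from $u$. It follows that $H_u$ is connected, contains $u$, and contains a vertex farther than $1/64$ from $u$. By (B), its weight exceeds $1/256$.

All vertices of $H_u$ are within distance $1/16$ of $u$, so the $H_u$ are disjoint. Thus $|U|\le256K$. By maximality of $U$, the ball of radius $1/8$ about some $u\in U$ contains at least $|R|/(384K)\ge\varepsilon|R|$ vertices of $R$.

Fix this $u$, and define on $G^*$
$$h(v)=\mathrm{dist}(u,v),\qquad V^-=\{v:h(v)\le1/8\},\qquad V^+=\{v:h(v)\ge1/4\}.$$
Every residual of $G-X_0$ with no $V^-$–$V^+$ path is split. A component meeting $V^-$ lies in the ball of radius $1/4$ about $u$, and any other component misses at least $\varepsilon|R|$ vertices of $R$.

**Step 2: narrowing the band.** A *chain* is a sequence $J_0\supset J_1\supset\dots\supset J_d$, where $J_0=[1/8,1/4]$ and $J_{i+1}$ is one of the $b$ equal closed subintervals of $J_i$. So $J_i$ has length $L_i$.

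Let $J_i^+$ be $J_i$ extended by $L_i/2$ at each end. A given real number lies in $J_i^+$ for at most three of the $b^i$ possible intervals $J_i$.

The *span* of a clause $c$ of $G^*$ is the smallest interval containing $h(N[c])$. Its length is at most $2\ell(c)$. For a given chain, define:

- $G_i$, for $0\le i\le d$: the subformula of clauses whose span meets $J_i$ and which have $\ell(c)\le\delta_i$;
- $X_i$, for $1\le i\le d$: the set of clauses whose span meets $J_i$ and which have $\delta_i<\ell(c)\le\delta_{i-1}$.

Then $G_0\supseteq G_1\supseteq\cdots$. All spans in these two definitions have length at most $L_i/2$. Hence $h$ maps $V(G_i)$, and also $N[X_i]$ for $i\ge1$, into $J_i^+$.

A connected subgraph *crosses* $[a,a']$ if it has a vertex with $h\le a$ and a vertex with $h\ge a'$. By (B), a connected subformula crossing $J_i$ has weight at least $L_i/4$.

Let $\mathcal C_0$ be the set of components of $G_0$ that cross $J_0$. Let $\mathcal C_{i+1}$ be the set of components of $G_{i+1}$ that cross $J_{i+1}$ and lie inside a member of $\mathcal C_i$. Call the chain *good* if, for all $0\le i\le d$:

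1. $\lambda(h^{-1}(J_i^+))\le ML_i$;
2. every member of $\mathcal C_i$ lies in $\mathcal D_{d-i}$.

We claim that a uniformly random chain is good with positive probability.

The expected weight in condition 1 is at most $3Kb^{-i}=24KL_i$. By Markov's inequality, condition 1 fails at some level with probability at most $(d+1)\cdot24K/M\le0.24$.

Condition 2 holds at level 0 by Lemma 4(a). Fix $J_0,\dots,J_i$ with $i<d$, and suppose both conditions hold at level $i$. The members of $\mathcal C_i$ are disjoint and each weighs at least $L_i/4$, so $|\mathcal C_i|\le4M$. Choose a root of each member, witnessing that it lies in $\mathcal D_{d-i}$.

The probability that $h$ maps one of these roots into $J_{i+1}^+$ is at most $12M/b=0.12/K$. If this does not happen, no member of $\mathcal C_{i+1}$ contains a chosen root. Lemma 4(b) then gives condition 2 at level $i+1$.

The total failure probability is at most $0.36$, so a good chain exists.

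**Step 3: a good chain gives a splitter.** Fix a good chain and put $X=X_0\cup\dots\cup X_d$. By condition 1 and (C), some probe tree of depth at most $q=K^2m$ removes $X$.

The union $H$ of the members of $\mathcal C_d$ has treewidth at most $t$ and weight at most $ML_d$. By Lemma 6, there is a set $S$ of at most $Km$ vertices such that every component of $H-S$ weighs at most $\delta_d/2$.

We claim that $S$ meets every $V^-$–$V^+$ path $P$ in $G-X$. Choose subpaths $P\supseteq P_0\supseteq\dots\supseteq P_d$, with $P_i$ minimal subject to crossing $J_i$. The inner vertices of $P_i$ have their $h$-values in $J_i$, so the span of every clause on $P_i$ meets $J_i$. Since $P$ avoids $X$, induction shows that $P_i$ lies in $G_i$, and hence in a member of $\mathcal C_i$.

Suppose $P_d$ avoids $S$. The subformula formed by its clauses then lies in the union of $S$ and one component of $H-S$. Its weight is at most
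$$Km\eta+\delta_d/2=\delta_d<L_d/4.$$
This is impossible, because it crosses $J_d$. The claim follows.

The algorithm tries all $b^d$ chains. For each, it runs the procedure of Lemma 7 on $X$ to depth $q^2$. It also computes a smallest vertex set meeting all $V^-$–$V^+$ paths in $G-X$. For some chain, the procedure removes $X$ and the set has size at most $Km$. Probing that set at every leaf gives a splitter of depth at most $q^2+Km=O(K^{14})$. ∎

### 3.3 Removing the assumption of small weights

**Lemma 9.** *For a residual $G$ of $F$, one can efficiently find one of the following:*

- *a splitter for $G$ of depth $O(K^{14})$;*
- *a set $Z\subseteq V(G)$ with $|Z|\le4K/\eta^2$ such that no spreading weighting of $G$ vanishes on all of $Z$.*

*Proof.* Start with $Z=\emptyset$ and repeat the following $2/\eta$ times. Use linear programming to find a spreading weighting that vanishes on $Z$. If there is none, return $Z$. Otherwise add to $Z$ the at most $2K/\eta$ vertices of weight greater than $\eta/2$.

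If all rounds succeed, average the weightings. The average is spreading. Each vertex has weight above $\eta/2$ in at most one round, so its average weight is at most $\eta$. Apply Lemma 8. ∎

**Proposition 10.** *A splitter for $F$ of depth $O(K^{14})$ can be found efficiently.*

*Proof.* We search over restrictions $\rho$, starting with the empty one. Apply Lemma 9 to $F[\rho]$. If it returns a splitter, call $\rho$ *solved*. If it returns $Z$ and $|\rho|<K$, visit every extension of $\rho$ by one outcome of one vertex of $Z$.

The search visits $2^{K^{O(1)}}$ restrictions. Let $Z^*$ be the set of vertices that occur in solved restrictions.

By Lemma 6 with $m=1$, there is a probe tree $T^*$ of depth at most $K$ that leaves at most $|R|/2$ vertices of $R$ in each component. We claim that every leaf $\sigma$ of $T^*$ contains a solved restriction.

Take a maximal visited $\rho\subseteq\sigma$, and suppose it is not solved. By (A), the indicator of those vertices of $\sigma$ that are still present in $F[\rho]$ is spreading for $F[\rho]$. So one of them lies in the set $Z$ returned at $\rho$. Then $|\rho|<K$, and the search visits a larger subset of $\sigma$. This contradiction proves the claim.

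In $T^*$, replace each node that probes a vertex outside $Z^*$ by one of its child subtrees. The resulting tree probes only vertices of $Z^*$, and each of its leaves still contains a solved restriction.

We can therefore find a tree of depth at most $K$ with this property by exhaustive recursion over $(2|Z^*|+1)^{O(K)}$ probe sequences. At each leaf, append the splitter of a solved restriction contained in it. The result is a splitter, since residuals of split formulas are split. ∎

## 4. Binary search for the root

**Proposition 11.** *One can efficiently either find a decomposition of $F$ of depth $O(K^{15})$ or correctly report that $F\notin\mathcal D_d$.*

*Proof.* Let $p=O(K^{14})$ bound the depth in Proposition 10. We define a procedure $\mathrm{Dec}(H,j)$ for connected $H$ and $j\le d$. It either returns a decomposition of depth at most $jp$ or fails, and it never fails when $H\in\mathcal D_j$.

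For $j=0$, test whether $\mathrm{tw}(H)\le t$. For $j\ge1$, put $R=V(H)$ and repeat the following steps.

1. If $R=\emptyset$, fail. If $|R|=1$, let $T$ probe its one vertex. Otherwise compute a splitter $T$ for $H$ and $R$ by Proposition 10. Fail if no valid splitter of depth at most $p$ is produced within the time bound.
2. Call $\mathrm{Dec}(C,j-1)$ for every component $C$ of every leaf formula of $T$.
3. If all calls succeed, combine their decompositions with $T$ and return the result.
4. Otherwise choose a component $C$ whose call failed. Replace $R$ by $R\cap V(C)$, discard $T$, and go to step 1 with the same $H$.

Each repetition shrinks $R$ by a factor of at least $1/(1-\varepsilon)$. So there are $O(K\log n)$ repetitions.

Suppose $H\in\mathcal D_j$ has root $r$. By induction, a call that fails has $C\notin\mathcal D_{j-1}$. By Lemma 4(b), that component contains $r$. Thus $r\in R$ throughout. Either the procedure succeeds earlier, or it reaches $R=\{r\}$, at which point all calls succeed.

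In one repetition, the recursive inputs have total size at most $2^p$ times the size of $H$. The running time is therefore at most
$$\big(O(K\log n)\,2^p\big)^d\cdot2^{K^{O(1)}}n^{O(1)}.$$
Since $(\ln n)^d\le d!\,n$, this is $2^{K^{O(1)}}n^{O(1)}$. Run the procedure with $j=d$ on each component of $F$. ∎

**Proof of Theorem 1.** If $\mathrm{bd}_t(F)\le d$, then $F\in\mathcal D_d$. Apply Proposition 11 and then Lemma 5. ∎

**Proof of Theorem 2.** We must eliminate the clause probes. As in Lemma 4, $\mathrm{bd}_t$ does not increase under assignments or under passing to components. We use the following observation.

*If $\mathrm{bd}_t(H)\le d$ and $X$ is a set of clauses, then each $c\in X$ has neighbours in at most $d$ components of $H-X$ of treewidth greater than $t$.*

To prove it, follow an optimal backdoor, never satisfying $c$ and always entering the component of $c$. At most $d$ variables are assigned. A component of $H-X$ that is adjacent to $c$ and contains none of them stays intact and attached to $c$. It therefore lies in the final formula, which has treewidth at most $t$.

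Now obtain a decomposition of depth $D=O(K^{15})$ from Proposition 11. Maintain a connected formula $H$, a clause set $X$, and a depth-$j$ decomposition of $H-X$. Start at each component of $F$ with $X=\emptyset$ and $j=D$.

Since $H$ is connected, at most $\max\{1,d|X|\}$ components of $H-X$ have treewidth greater than $t$. If there are more, reject. For each such component, branch on its root if the root is a variable, and add the root to $X$ if it is a clause. Continue in every component of every resulting formula with $j-1$, restricting $X$ and the decomposition to that component.

Each round multiplies $|X|+1$ by at most $d+2$. After $D$ rounds we have branched to depth $(d+2)^{O(D)}$, and every remaining formula has treewidth at most $t+(d+2)^D$.

Finally, "$\mathrm{bd}_t\le d$" is expressible in monadic second-order logic on the signed incidence graph. Unfold the recursive definition $d$ times, and express treewidth at most $t$ by its computable set of forbidden minors, as in [2]. Courcelle's theorem [17] decides any such property in FPT time on graphs of bounded treewidth. By trying each variable at each node, we construct a backdoor of depth at most $d$ for each remaining formula, or reject. ∎

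## 5. Single-exponential time for backdoor size

This section is independent of Sections 3 and 4, and its notation is local. Fix $t$. Constants in $2^{O(k)}$ may depend on $t$. A *backdoor* now means a strong backdoor of size at most $k$ to treewidth $t$.

The *boundary* of a vertex set $P$ consists of the vertices of $P$ with a neighbour outside $P$. The set $P$ is an *$r$-protrusion* if its boundary has size at most $r$ and it induces a graph of treewidth at most $r$.

**Theorem 12** (Włodarczyk [9, Theorem 1.1]). *There are integers $r=O(t)$ and $\kappa=2^{O(t)}$ with the following property. Given a graph $G$ with $\mathrm{tw}(G)>t$, one can construct in time $|V(G)|^{O(t)}$ a nonempty family of $r$-protrusions such that every set $S$ with $\mathrm{tw}(G-S)\le t$ meets at least a $1/\kappa$ fraction of them.*

We may assume $r\ge t$. Our goal is the following statement.

**Proposition 13.** *There are a constant $A=A(t)$ and an algorithm running in time $2^{O(k)}n^{O(t)}$ that does one of two things. Either it computes $\#F$, or it samples a set $Y$ of variables such that*
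$$\mathbb E\big[A^{|Y|}\,\mathbf 1(\emptyset\ne Y\subseteq B)\big]\ge1\quad\text{for every backdoor }B.\tag{1}$$
*Which of the two it does is independent of its random choices.*

A single random variable that lies in $B$ with probability at least $1/A$ satisfies (1).

### 5.1 Isolating the dense part

Put $\Delta=8t$, $\gamma=1/(8t)$ and $m=8tk$. For a vector $z$ indexed by variables, write $z(c)=\sum_{x\in\mathrm{var}(c)}z_x$. Let $\Lambda$ be the set of vectors $\lambda$ with $0\le\lambda_x\le\gamma$ and $\sum_x\lambda_x\le k$.

For $\lambda\in\Lambda$, define
$$X=\{c:\lambda(c)\ge1/2\},\qquad w_c=2^{-\lceil4\lambda(c)\rceil},\qquad W=\sum_{c\in X}w_c.$$

Let $B$ be a backdoor with indicator vector $\beta$. Call $c\in X$ *revealing* if at least half of $\lambda(c)$ comes from variables in $B$. Otherwise call it *ordinary*. This distinction is used only in the analysis.

**Lemma 14.** *Every assignment $\tau$ to $B$ leaves at most $m$ ordinary clauses unsatisfied. Consequently,*
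$$\sum_{c\text{ ordinary}}2^{-\beta(c)}\le m.$$

*Proof.* Let $S$ be the set of ordinary clauses surviving in $F[\tau]$. Give each edge $cx$ of $F[\tau]$ with $c\in S$ the weight $\lambda_x$. These weights sum to at least $|S|/4$.

Orient $F[\tau]$ with out-degrees at most $t$. The weighted edges leaving clauses contribute at most $t\gamma|S|=|S|/8$. Those leaving variables contribute at most $tk$. Hence $|S|\le8tk=m$.

For the second statement, a uniformly random $\tau$ leaves $c$ unsatisfied with probability $2^{-\beta(c)}$. ∎

Call $\lambda\in\Lambda$ *good* if $F-X$ is $\Delta$-degenerate and $W\le2m$.

**Lemma 15.** *In polynomial time one can find either a good $\lambda$, or a probability distribution $p$ on the variables with $p(B)\ge\gamma$ for every backdoor $B$.*

*Proof.* Given a $\lambda\in\Lambda$ that is not good, we construct a vector $a$ with entries in $[0,2]$ such that
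$$\langle a,\lambda\rangle\le2/3,\qquad\langle a,\beta\rangle\ge1\quad\text{for every backdoor}.\tag{2}$$

First suppose $F-X$ has a subgraph $H$ of minimum degree greater than $\Delta$. Then $|E(H)|\ge4t|V(H)|$. The edges of $H$ at clauses with $\beta(c)=0$ survive every assignment to $B$. So there are at most $t|V(H)|\le|E(H)|/4$ of them. Since every clause of $H$ has $\lambda(c)<1/2$, condition (2) holds for
$$\langle a,z\rangle=\frac{4}{3|E(H)|}\sum_{cx\in E(H)}z(c).$$

Next suppose $W>2m$. A revealing clause has $\beta(c)\ge\lambda(c)/(2\gamma)\ge4\lambda(c)$. So any $c\in X$ with $\beta(c)<4\lambda(c)$ is ordinary, and it has $w_c\le2^{-\beta(c)}$. By Lemma 14, these clauses have total $w$-weight at most $m<W/2$. Hence (2) holds for
$$\langle a,z\rangle=\frac1{2W}\sum_{c\in X}w_c\,\frac{z(c)}{\lambda(c)}.$$

Round the entries of $a$ up to multiples of $1/(6k)$. The inequality $\langle a,z\rangle\ge1$ still holds for every backdoor and is still violated by $\lambda$. Its bit length is now bounded independently of $\lambda$.

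Run the ellipsoid method [15] on $\Lambda$, using these inequalities as cuts. In polynomial time it either meets a good $\lambda$ or collects a system of inequalities with no solution in $\Lambda$.

In the second case, let $Q$ be the set of all $z\ge0$ with $\sum_xz_x\le k$ that satisfy the collected inequalities. It contains the indicator of every backdoor. If $Q$ is empty, there is no backdoor and any $p$ will do. Otherwise every point of $Q$ has a coordinate greater than $\gamma$. By the minimax theorem, some distribution $p$ has $\langle p,z\rangle\ge\gamma$ for all $z\in Q$, and linear programming finds one. ∎

### 5.2 Proof of Proposition 13

Put $A=\max\{2^{22},\,2\kappa r\Delta\}$ and apply Lemma 15. If it returns $p$, sample one variable from $p$. This satisfies (1), since $A\ge1/\gamma$.

So assume we have a good $\lambda$. Call $S\subseteq X$ *consistent* if some assignment falsifies all its clauses. Consistency is easy to test and is inherited by subsets. Thus backtracking enumerates the consistent subsets with polynomial delay. We stop if their number exceeds $2^{k+2m}$.

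**Case 1: there are more than $2^{k+2m}$ consistent subsets.**

Fix any backdoor $B$. Every consistent set survives some assignment to $B$. By Lemma 14, there are at most $2^{k+m}$ consistent sets of ordinary clauses. Hence more than $m$ clauses are revealing.

Choose $c\in X$ with probability $w_c/W$. Put each variable $x$ of $c$ into $Y$ independently with probability $\lambda_x$.

Suppose $c$ is revealing, and write $\ell=\lambda(c)\ge1/2$. Conditional on $c$, the expectation in (1) equals
$$\prod_{x\notin B}(1-\lambda_x)\left(\prod_{x\in B}\big(1+(A-1)\lambda_x\big)-\prod_{x\in B}(1-\lambda_x)\right),$$
where all products range over variables of $c$.

For $0\le y\le1/2$ we have $1-y\ge4^{-y}$ and $1+(A-1)y\ge A^y$. So this expression is at least
$$2^{-\ell}\big(A^{\ell/2}-1\big)\ge2^{10\ell-1}.$$

The clause $c$ is chosen with probability at least $2^{-4\ell-1}/(2m)$. Each revealing clause therefore contributes at least $2^{6\ell-3}/m\ge1/m$ to the expectation. This proves (1).

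For the remaining cases, put $s=2\kappa(\Delta+1)k$. Run the algorithm of [12] on $F-X$ with width bound $r(s+1)=O(k)$.

**Case 2: there are at most $2^{k+2m}$ consistent subsets, and a tree decomposition is found.**

For a consistent set $S$, let $\alpha_S$ be the assignment to $\mathrm{var}(S)$ that falsifies $S$. By inclusion–exclusion,
$$\#F=\sum_{S\subseteq X\text{ consistent}}(-1)^{|S|}\,\#\big((F-X)[\alpha_S]\big).$$
There are $2^{O(k)}$ terms, and each formula has treewidth $O(k)$. So we compute $\#F$ within the time bound.

**Case 3: $\mathrm{tw}(F-X)>r(s+1)$.**

Orient $G_1=F-X$ with out-degrees at most $\Delta$. For $i=1,\dots,s$, do the following.

1. Choose $P_i$ uniformly from the family that Theorem 12 gives for $G_i$.
2. Let $Z_i$ consist of the boundary variables of $P_i$ and the out-neighbours of its boundary clauses. Then $|Z_i|\le r\Delta$.
3. Obtain $G_{i+1}$ from $G_i$ by deleting all vertices of $P_i$ except its boundary variables.

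Deleting the boundary of $P_i$ shows that
$$\mathrm{tw}(G_i)\le r+\max\{r,\mathrm{tw}(G_{i+1})\}.$$
By induction, $\mathrm{tw}(G_i)>r(s+2-i)\ge t$ for $i\le s$, so every step is defined.

A variable is deleted only together with all its remaining clauses. Hence every clause of $G_i$ still has all its variables in $G_i$.

Fix a backdoor $B$. Deleting $N_F[B]$ from $G_i$ leaves treewidth at most $t$. So $P_i$ meets $N_F[B]$ with probability at least $1/\kappa$.

Suppose that $P_i$ meets $N_F[B]$ but $Z_i\cap B=\emptyset$. Then one of the following holds.

- $P_i$ contains a variable of $B$. This variable is not on the boundary, so it is deleted in this step. This can happen in at most $k$ steps.
- $P_i$ contains a clause $c$ with a variable $x\in B\setminus P_i$. Then $c$ is on the boundary. Since $x\notin Z_i$, the edge is oriented from $x$ to $c$. The clause $c$ is deleted in this step, so this can happen in at most $\Delta k$ steps.

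It follows that
$$\sum_{i=1}^s\Pr[Z_i\cap B\ne\emptyset]\ \ge\ \frac s\kappa-(\Delta+1)k\ =\ \frac s{2\kappa}.$$

Choose $i$ uniformly, and let $Y$ consist of a uniform element of $Z_i$. If $Z_i$ is empty, put $Y=\emptyset$. We obtain a variable of $B$ with probability at least $1/(2\kappa r\Delta)\ge1/A$. This proves (1). ∎

### 5.3 Proof of Theorem 3

A *run* starts with $B'=\emptyset$ and repeats the following step. Apply Proposition 13 to $F[\tau]$ for every assignment $\tau$ to $B'$. If all calls return counts, output their sum. Otherwise take the set $Y$ sampled by the first call that does not, and add it to $B'$. Abort if $Y=\emptyset$ or $|B'|>k$.

A run takes time $2^{O(k)}n^{O(t)}$, and any number it outputs equals $\#F$.

Let $B$ be a backdoor. We show by induction on $j=|B\setminus B'|$ that, from any state $B'\subseteq B$, the run succeeds with probability at least $A^{-j}$.

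The set $B\setminus B'$ is a backdoor of every $F[\tau]$. If $j=0$, then (1) cannot hold for this empty backdoor, so all calls return counts. If $j>0$ and a set $Y$ is sampled, the success probability is at least
$$\mathbb E\big[A^{-(j-|Y|)}\,\mathbf 1(\emptyset\ne Y\subseteq B\setminus B')\big]\ \ge\ A^{-j}.$$

Thus at least one of $A^k$ independent runs succeeds with probability at least $1-1/e>1/2$. ∎

## 6. Remaining questions

We have not optimized the polynomials, and our dependence on $n$ is worse than the cubic and linear bounds of [2, 3]. Three questions remain open:

- Can Theorem 3 be derandomized?
- Can its exponent of $n$ be made independent of $t$, as it is in Theorem 1?
- For fixed $t$, can the dependence on depth in Theorem 1 be reduced to $2^{O(d)}$?
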